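\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{myclaim}{Claim}
\newtheorem{myremark}{Remark}

\newcommand\A{\mathcal{A}}
\newcommand\Sc{\mathcal{S}}
\newcommand\T{\mathcal{T}}
\newcommand\Q{\mathbb{Q}}
\newcommand\spn[1]{\langle #1\rangle_k}
\newcommand\down{{\downarrow}}

\title[Separation by counting subwords]{The separation problem for regular languages by counting subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A piecewise testable language is specified by telling which short scattered subwords occur in a word. Counting these occurrences leads to \emph{subword conditions}, that is, Boolean combinations of linear equations between subword counts. They define nonregular languages, and their satisfiability is undecidable. We give a polynomial time algorithm to check whether the languages of two nondeterministic automata are separable by a subword condition, and we show that the separator can always be chosen star-free. We then obtain a counting analogue of Simon's theorem: a star-free language is determined by the numbers of occurrences of its short subwords if and only if it is defined by a subword condition, and this can be tested in polynomial time on a deterministic automaton.
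\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The separation problem}
A language $S$ \emph{separates} $L_1$ from $L_2$ if it contains $L_1$ and does not meet $L_2$. For a class of admissible separators, one would like to know:
\begin{enumerate}
\item whether the existence of a separator for two regular languages is decidable,
\item how efficiently it can be decided,
\item what the separators look like, and how to find one.
\end{enumerate}

The basic example is the class of piecewise testable languages~\cite{Simon}. Write $\binom xu$ for the number of occurrences of $u$ as a scattered subword of $x$. Piecewise testable languages are those defined by Boolean combinations of equations $\binom xu=0$. Van Rooijen and Zeitoun~\cite{vRZ} and Czerwi\'nski, Martens and Masopust~\cite{CMM} proved that separability by such a language is decidable in polynomial time, see also~\cite{PvRZ}.

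In this paper, separators may use the \emph{values} of the counts. We allow Boolean combinations of arbitrary equations
\[
\sum_u c_u\binom xu=0 ,
\]
with finitely many rational coefficients $c_u$. These are essentially the \emph{subword conditions} of Salomaa and Yu~\cite{SY}, which originate in the theory of Parikh matrices~\cite{MSY}. In logical terms, a $\mathcal B\Sigma_1(<)$ sentence tests whether the number of tuples satisfying a quantifier-free formula is zero, while a subword condition tests linear relations between such numbers.

The gain in expressive power is large. Subword conditions define nonregular languages such as $\{a^nb^n:n\geq0\}$, and regular languages such as $(ab)^*$ that are not piecewise testable. Every polynomial in the letter counts is a linear combination of subword counts. Hence, by Matiyasevich's theorem~\cite{Mat}, one cannot decide whether a subword condition is satisfiable. In particular, one cannot check whether a \emph{given} condition separates two given regular languages.

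\subsection*{Earlier approaches}
Since Almeida related separation to profinite semigroups~\cite{Alm}, the problem has been solved in many settings, including the following ones:
\begin{enumerate}[label=$\roman*)$]
\item piecewise testable separators, for regular and also for context-free inputs~\cite{CMvRZZ},
\item their analogues for other well-quasi-orders on words~\cite{Zet},
\item $\mathcal B\Sigma_1$ with successor, modular or group predicates, in polynomial time~\cite{PZ},
\item recently, all levels of the dot-depth hierarchy~\cite{DD}.
\end{enumerate}
In all these cases the separators are regular, and the class is a union of finite layers. This fails for subword conditions: counting subwords up to a fixed length already distinguishes infinitely many words. A counting formalism closer to ours is the logic C-RASP, for which Yang et al.~\cite{Yang} decide which regular languages are definable, using wreath products of~$\mathbb Z$. To our knowledge, neither separation nor definability was known to be decidable for subword conditions.

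\medskip
We prove two results. First, separability by a subword condition is decidable in time polynomial in the size of the automata and of the alphabet, and star-free separators suffice (Theorem~\ref{thm:sep}). Second, for \emph{defining} a star-free language, equations are as powerful as arbitrary conditions on subword counts (Theorem~\ref{thm:def}). Thus one can decide which star-free languages are unions of classes of the $k$-binomial equivalence~\cite{RS} for some~$k$, as Simon's theorem does for the equivalence that ignores multiplicities. We do not settle \emph{separation} by inequalities or by arbitrary conditions on the counts, see Remark~\ref{rem:ineq}.

As in~\cite{vRZ}, non-separability is witnessed by a pattern common to both automata. The subalphabets used there are replaced by graphs whose current vertex can be computed from subword counts. We build these graphs by a refinement procedure, which is a characteristic zero version of the algorithm of Margolis, Sapir and Weil for pro-$p$ closures~\cite{MSW}. The key step is a telescoping identity (Lemma~\ref{lem:junction}), by which subword counts detect how a word passes from one such graph to another. Sums of squares then reduce the problem to a well-quasi-order, to which the alternating chain argument of~\cite{CMM} applies.

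\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:toy} treats a toy example, the language of a single strongly connected automaton, and introduces the graphs we need. Section~\ref{sec:main} contains the main results, the algorithm and its proof of correctness. The appendix explains the connection with nilpotent groups and proves Theorem~\ref{thm:def}.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be a finite alphabet. We view $A^*$ inside the free group $F$ over $A$. A \emph{subword polynomial} of degree at most $k$ is a $\Q$-linear combination of the maps $x\mapsto\binom xu$ with $|u|\leq k$. This includes the constants, since $\binom x\varepsilon=1$. The \emph{support} of a subword polynomial is the set of words on which it is nonzero. We write $x\equiv_k y$ if $\binom xu=\binom yu$ whenever $|u|\leq k$.

Let $R_k$ be the algebra of noncommutative polynomials over $A$ with rational coefficients, truncated above degree $k$. The Magnus morphism $\mu_k$, from $F$ to the group of units of $R_k$, is defined by $\mu_k(a)=1+a$. For a word $x$, we have $\mu_k(x)=\sum_{|u|\leq k}\binom xu u$, see~\cite[Ch.~6]{Lot}. For $X\subseteq F$, we denote by $\spn X$ the linear span of $\mu_k(X)$. Since $\spn{A^*}=R_k$, a subword polynomial of degree at most $k$ is the composite of $\mu_k$ with a unique linear form. In this way, it extends to $F$.

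\begin{lemma}\label{lem:closure}
Let $f,g$ be subword polynomials, $a\in A$ and $\gamma,\delta\in F$. The maps sending a word $x$ to
\[
f(x)g(x),\qquad f(\gamma x\delta),\qquad f(\gamma x^{-1}\delta),\qquad \sum_{x=pas}f(p)g(s)
\]
are subword polynomials.
\end{lemma}

\begin{proof}
An occurrence of $u$ and an occurrence of $u'$ together cover an occurrence of some word $t$ with $|t|\leq|u|+|u'|$. The number of pairs covering exactly a given occurrence of $t$ depends only on $t,u,u'$. This settles the first map. The second one is a linear form in $\mu_k(x)$. For the third one, use $\mu_k(x^{-1})=\sum_{j\leq k}(1-\mu_k(x))^j$ and closure under products. The last case follows from $\sum_{x=pas}\binom pu\binom s{u'}=\binom x{uau'}$.
\end{proof}

A \emph{graph} $\Gamma$ has a finite set $V$ of vertices and a set of edges $E\subseteq V\times A\times V$. An NFA is a graph with initial and final states. We use the following terminology.
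\begin{itemize}
\item A \emph{path} follows edges forwards. The set of labels of paths from $v$ to $v'$ is denoted by $\Gamma(v,v')$.
\item A \emph{walk} may also follow edges backwards, and its label belongs to $F$. Its \emph{vector}, in $\Q^E$, counts the traversals of each edge with signs. The vectors of closed walks span the \emph{cycle space}.
\item A \emph{morphism} is a map on vertices that preserves labeled edges, and base vertices if they are specified.
\item The product $\Gamma\times\Gamma'$ is the usual synchronized product.
\end{itemize}

Let $\Gamma$ be strongly connected, with base vertex $w$. Its fundamental group $G$ consists of the closed walks at $w$, up to backtracking. It is a free group, generated by the closed paths at $w$, and $G^{\mathrm{ab}}\otimes\Q$ is the cycle space. We denote by $H(\Gamma)\subseteq F$ the group of labels of its elements. Given a morphism $\Sc\to\Gamma$ from a strongly connected graph with base vertex $o$, we say that $\Sc$ is \emph{dense} in $\Gamma$ if the vectors of the images of closed paths at $o$ span the cycle space of $\Gamma$. For instance, $\Gamma$ is dense in itself. The next lemma is a standard argument on augmentation ideals.

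\begin{lemma}\label{lem:dense}
If $\Sc$ is dense in $\Gamma$, then $\spn{\Sc(o,o)}=\spn{H(\Gamma)}$ for every $k$.
\end{lemma}

\begin{proof}
Let $K\subseteq G$ be the monoid of images of closed paths at $o$. Let $I$ be the ideal of the group algebra $\Q G$ spanned by the elements $g-1$, for $g\in G$. We have $I/I^2\cong G^{\mathrm{ab}}\otimes\Q$, so by density $I$ is spanned modulo $I^2$ by the elements $\kappa-1$, for $\kappa\in K$. Hence, for all $d\geq0$,
\begin{equation}\label{eq:aug}
I^d=\mathrm{span}\{(\kappa_1-1)\cdots(\kappa_d-1):\kappa_j\in K\}+I^{d+1}.
\end{equation}
Therefore $\Q G=\mathrm{span}(K)+I^{k+1}$. Taking labels and applying $\mu_k$ gives an algebra morphism $\Q G\to R_k$ that vanishes on $I^{k+1}$. The result follows.
\end{proof}

\section{A toy example: a single strongly connected automaton}\label{sec:toy}

Let $h(x)=\binom xa-\binom xb$. A word belongs to $(ab)^*$ exactly when each $a$ is read at height $h=0$, each $b$ is read at height $1$, and the final height is~$0$. So $(ab)^*$ is the zero set of
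\[
h(x)^2+\sum_{x=pas}h(p)^2+\sum_{x=pbs}\bigl(h(p)-1\bigr)^2,
\]
which is a subword polynomial by Lemma~\ref{lem:closure}. In particular, one equation separates $(ab)^+$ from $(aabb)^+$, although no piecewise testable language does.

What we used is that $h$ computes the current state as long as the run exists. Let us call a strongly connected graph $\Gamma$ with base vertex $w$ \emph{tight} if there are a subword polynomial $g$ and an injective map $c:V\to\Q$ such that
\[
x\in\Gamma(w,v)\ \Longrightarrow\ g(x)=c(v).
\]
Every graph with one vertex is tight.

\begin{lemma}\label{lem:indicator}
Let $\Gamma$ be tight and let $v_0$ be a vertex. For each vertex $v$, there are subword polynomials $\alpha_v$ and $\beta_v$ such that, for every vertex $t$,
\begin{itemize}
\item on $\Gamma(v_0,t)$, the map $\alpha_v$ equals $1$ if $t=v$ and $0$ otherwise,
\item on $\Gamma(t,v_0)$, the map $\beta_v$ equals $1$ if $t=v$ and $0$ otherwise.
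\end{itemize}
In particular, $\Gamma$ is deterministic.
\end{lemma}

\begin{proof}
Let $\gamma$ label a walk from $w$ to $t$, and pick $y\in\Gamma(w,t)$. The map $x\mapsto g(xy)-c(t)$ vanishes on $\Gamma(w,w)$, hence on $H(\Gamma)$ by Lemma~\ref{lem:dense}. Since $\gamma y^{-1}\in H(\Gamma)$, we get $g(\gamma)=c(t)$.

Now fix $y_0\in\Gamma(w,v_0)$. The subword polynomial $p\mapsto g(y_0p)$ equals $c(t)$ on $\Gamma(v_0,t)$, and $s\mapsto g(y_0s^{-1})$ equals $c(t)$ on $\Gamma(t,v_0)$. It remains to compose them with a Lagrange interpolation polynomial.
\end{proof}

For a tight graph, add to $(1-\alpha_{v_1}(x))^2$ the sums $\sum_{x=pas}\alpha_v(p)^2$, for all pairs $(v,a)$ such that no edge labeled $a$ leaves $v$. If $x$ can be read from $v_0$, these sums vanish. Otherwise, the first letter that cannot be read contributes~$1$, and no other term is negative. We have proved the following.

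\begin{proposition}
If $\Gamma$ is tight, then each language $\Gamma(v_0,v_1)$ is the zero set of a subword polynomial.\qed
\end{proposition}

\section{A PTIME algorithm for separation by a subword condition}\label{sec:main}

\subsection*{Subword conditions}
An \emph{SC-language} is a finite Boolean combination of zero sets of subword polynomials. Two languages are \emph{SC-separable} if some SC-language separates them.

\begin{myremark}\label{rem:aperiodic}
A regular SC-language is star-free. Indeed, for words $s,x,t$ and a subword polynomial $f$, the value $f(sx^nt)$ is a polynomial in $n$, because $\mu_k(x)^n=\sum_{j\leq k}\binom nj(\mu_k(x)-1)^j$. Membership of $sx^nt$ is thus eventually constant. So the syntactic monoid is aperiodic, and Sch\"utzenberger's theorem~\cite{Sch} applies.
\end{myremark}

\subsection*{Separation by a subword condition}
Here is our main result.

\begin{theorem}\label{thm:sep}
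SC-separability of the languages of two NFAs is decidable in time polynomial in the numbers of states and of letters. If the languages are SC-separable, then they are separated by a star-free SC-language, for which an automaton can be computed.
\end{theorem}

A language is an SC-language exactly when it is SC-separable from its complement, which gives the following.

\begin{corollary}\label{cor:def}
One can test in polynomial time whether the language of a DFA is defined by a subword condition.
\end{corollary}

The next result, proved in the appendix, shows that the same test applies to seemingly more powerful ways of using the counts.

\begin{theorem}\label{thm:def}
For a regular language $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is an SC-language,
\item $L$ is defined by a Boolean combination of inequalities $f(x)>0$, where the $f$ are subword polynomials,
\item $L$ is star-free, and is a union of $\equiv_k$-classes for some $k$.
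\end{enumerate}
\end{theorem}

We now prove Theorem~\ref{thm:sep}. Fix two NFAs $\A_1,\A_2$, with state sets $Q_1,Q_2$ and languages $L_1,L_2$. A \emph{pair} is an element $q=(q_1,q_2)$ of $Q_1\times Q_2$. It is \emph{initial} (resp.\ \emph{final}) if both of its states are. We attach a tight graph to each pair, by repeating the following operation.

\begin{lemma}\label{lem:refine}
Let $\Gamma$ be tight, and let $\pi:\Sc\to\Gamma$ be a morphism from a strongly connected graph with base vertex $o$. In polynomial time, one can test whether $\Sc$ is dense in $\Gamma$. If it is not, one can compute in polynomial time a tight graph $\Gamma'$ and a factorization $\Sc\xrightarrow{\theta}\Gamma'\to\Gamma$ of $\pi$, such that $\theta$ is onto on vertices and $\Gamma'\to\Gamma$ is not an isomorphism.
\end{lemma}

\begin{proof}
Let $E$ be the edge set of $\Gamma$, and let $Z\subseteq\Q^E$ be the image of the cycle space of $\Sc$. For a vertex $\sigma$ of $\Sc$, let $\theta(\sigma)\in\Q^E/Z$ be the class of the vector of the image of a walk from $o$ to $\sigma$. It does not depend on the walk. It determines $\pi(\sigma)$, since the vector of a walk from $w$ determines its endpoint, and adding an element of the cycle space does not change this endpoint. The space $Z$ and the map $\theta$ are obtained from a spanning tree of $\Sc$ by Gaussian elimination. Comparing dimensions tests density.

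Let $\Gamma'$ be the image of $\Sc$ under $\theta$, with base vertex $\theta(o)=0$. It is strongly connected, and $\pi$ factors through it. Along an edge of $\Gamma'$ lying above $e\in E$, the vertex increases by the class of $e$. Hence a word $x\in\Gamma'(0,t)$ labels a path of $\Gamma$ from $w$ whose vector has class $t$. For an edge $e=(v,a,v')$, the $e$-coordinate of this vector is $\sum_{x=pas}\alpha_v(p)$, where $\alpha_v$ is given by Lemma~\ref{lem:indicator} with $v_0=w$. This is a subword polynomial in $x$. Composing with a linear form on $\Q^E/Z$ that is injective on the vertices of $\Gamma'$ shows that $\Gamma'$ is tight.

Finally, if $\Gamma'\to\Gamma$ is an isomorphism, then every closed path of $\Gamma$ at $w$ lifts to a closed path of $\Gamma'$, so its vector lies in $Z$. Thus $\Sc$ is dense.
\end{proof}

Fix a pair $q$. For a graph $\Gamma$ with base vertex $w$, let $\Sc_i(\Gamma)$ be the strongly connected component of $(q_i,w)$ in $\A_i\times\Gamma$, with this base vertex. It projects to $\Gamma$. Define a sequence of tight graphs as follows.
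\begin{itemize}
\item $\Gamma^0$ has one vertex, and one loop for each letter.
\item If some $\Sc_i(\Gamma^t)$ is not dense in $\Gamma^t$, choose such an $i$, and let $\Gamma^{t+1}$ be the graph given by Lemma~\ref{lem:refine} for $\Sc_i(\Gamma^t)\to\Gamma^t$.
\end{itemize}
We show below that the sequence is finite. We denote its last graph by $\Gamma_q$ and the base vertex of $\Gamma_q$ by $w_q$, and we let $H_q=H(\Gamma_q)$. Let $K_i(q)\subseteq\A_i(q_i,q_i)$ be the set of labels of the closed paths of $\Sc_i(\Gamma_q)$ at its base vertex. By Lemma~\ref{lem:dense},
\begin{equation}\label{eq:loops}
\spn{K_1(q)}=\spn{H_q}=\spn{K_2(q)}\qquad\text{for all }k.
\end{equation}

We say that there is a \emph{link} from a pair $q$ to a pair $r$ in the two following situations.
\begin{enumerate}[label=(L\arabic*)]
\item The same letter labels a transition from $q_1$ to $r_1$ and a transition from $q_2$ to $r_2$.
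\item For $i=1,2$, there are words $y_i\in\Gamma_q(w_q,v_i)$ and $z_i\in\Gamma_r(v'_i,w_r)$ with $y_iz_i\in\A_i(q_i,r_i)$, such that $(v_1,v'_1)$ and $(v_2,v'_2)$ are joined by a walk in $\Gamma_q\times\Gamma_r$.
\end{enumerate}
A \emph{common pattern} is a sequence of pairs $q^0,\dots,q^m$, with $m\geq0$, such that $q^0$ is initial, $q^m$ is final, and there is a link from each pair to the next.

Theorem~\ref{thm:sep} is a consequence of Remark~\ref{rem:aperiodic} and of the next two propositions.

\begin{proposition}\label{prop:criterion}
If $\A_1$ and $\A_2$ have a common pattern, then $L_1$ and $L_2$ are not SC-separable. Otherwise, they are separated by an effectively regular SC-language.
\end{proposition}

\begin{proposition}\label{prop:algo}
The graphs $\Gamma_q$ are well defined, and the existence of a common pattern is decidable in polynomial time.
\end{proposition}

We begin with the algorithm.

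\begin{proof}[Proof of Proposition~\ref{prop:algo}]
Fix a pair $q$, and let $N=|Q_1||Q_2|$. For a vertex $v$ of $\Gamma^t$, let $n_i(v)$ be the number of vertices of $\Sc_i(\Gamma^t)$ above $v$, or $1$ if there is none. Let $n(v)=n_1(v)n_2(v)$. The vertex of $\Gamma^0$ satisfies $n(v)\leq N$.

Consider a step, say with $i=1$. Let $v'$ be a vertex of $\Gamma^{t+1}$ above a vertex $v$ of $\Gamma^t$. For $j=1,2$, if $(p,v')$ is a vertex of $\Sc_j(\Gamma^{t+1})$, then $(p,v)$ is a vertex of $\Sc_j(\Gamma^t)$. Hence $n_2(v')\leq n_2(v)$. For $j=1$, we have moreover $v'=\theta(p,v)$. Indeed, a path from the base vertex to $(p,v')$ projects to a path to $(p,v)$, whose image under $\theta$ has the same label, and $\Gamma^{t+1}$ is deterministic. As $\theta$ is onto, this gives $n_1(v')\leq|\theta^{-1}(v')|$. Summing over the vertices above $v$, we get
\[
\sum_{v'\text{ above }v}n(v')\leq n(v).
\]

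It follows that $\sum_vn(v)$ never increases, so every $\Gamma^t$ has at most $N$ vertices and $N|A|$ edges. The nonnegative integer $\sum_v(n(v)-1)$ never increases either, and it decreases whenever some vertex has two vertices above it. So there are at most $N$ steps of this kind. At any other step, $\Gamma^{t+1}$ is isomorphic to a proper subgraph of $\Gamma^t$. The number of steps is therefore $O(N^2|A|)$, and $\Gamma_q$ is computed in polynomial time.

To test (L2), compute for $i=1,2$ the set of all $(v,v')$ for which there is a state $p$ such that $(p,v)$ is reachable from $(q_i,w_q)$ in $\A_i\times\Gamma_q$, and $(r_i,w_r)$ is reachable from $(p,v')$ in $\A_i\times\Gamma_r$. Then check whether some connected component of $\Gamma_q\times\Gamma_r$ meets both sets. Once all links are known, finding a common pattern is a reachability problem on $N$ vertices.
\end{proof}

If one only removes loops from $\Gamma^0$ and never splits its vertex, the sequence $(\Gamma^t)_t$ becomes the decreasing sequence of alphabets computed in~\cite{vRZ}. Splitting vertices is what accounts for counting.

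\smallskip
We turn to Proposition~\ref{prop:criterion}, starting with its first assertion.

\begin{lemma}\label{lem:coset}
If there is a link from $q$ to $r$, then there are words $x_i\in\A_i(q_i,r_i)$ such that $x_1\in H_q\,x_2\,H_r$.
\end{lemma}

\begin{proof}
This is clear for (L1). For (L2), let $\gamma$ label a walk from $(v_1,v_1')$ to $(v_2,v_2')$. Then $y_1\gamma y_2^{-1}\in H_q$ and $z_2^{-1}\gamma^{-1}z_1\in H_r$, and
\[
y_1z_1=(y_1\gamma y_2^{-1})\,y_2z_2\,(z_2^{-1}\gamma^{-1}z_1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:if}
If there is a common pattern, then $L_1$ and $L_2$ are not SC-separable.
\end{lemma}

\begin{proof}
Let $q^0,\dots,q^m$ be the pattern, and let $x_1^j,x_2^j$ be the words given by Lemma~\ref{lem:coset} for its $j$-th link. The nonempty language
\[
X_i=K_i(q^0)\,x_i^1\,K_i(q^1)\cdots x_i^m\,K_i(q^m)
\]
is contained in $L_i$. Since $\mu_k$ is a morphism, \eqref{eq:loops} shows that $\spn{X_i}$ is the span of the image of $H_{q^0}x_i^1H_{q^1}\cdots x_i^mH_{q^m}$. By Lemma~\ref{lem:coset}, this subset of $F$ does not depend on $i$. Hence a subword polynomial vanishes on $X_1$ if and only if it vanishes on $X_2$.

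Let $S$ be a Boolean combination of the zero sets of $f_1,\dots,f_n$, and let $D(x)=\{j:f_j(x)\neq0\}$. Choose $x\in X_1\cup X_2$ with $D(x)$ maximal, say $x\in X_1$. The subword polynomial $\prod_{j\in D(x)}f_j$ is nonzero at $x$, hence also at some $y\in X_2$. Then $D(y)\supseteq D(x)$, and equality holds by maximality. So $S$ contains both $x$ and $y$ or none of them, and it is not a separator.
\end{proof}

For the second assertion, we construct a well-quasi-order. Let $\T$ be the finite family consisting of all the graphs $\Gamma^t$, for all pairs $q$, and of the \emph{trivial graph}, which has one vertex and no edge. All these graphs are tight. Call a word $u$ \emph{neutral} if the following holds for all $\Gamma,\Gamma'\in\T$:
\begin{quote}
whenever $u=yz$ with $y\in\Gamma(v_1,v_2)$ and $z\in\Gamma'(v_2',v_1')$, the vertices $(v_1,v_1')$ and $(v_2,v_2')$ are joined by a walk in $\Gamma\times\Gamma'$.
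\end{quote}
The words that are not neutral form a finite union of products of regular languages, so the set of neutral words is effectively regular. The next lemma is the core of the proof.

\begin{lemma}\label{lem:junction}
There is a subword polynomial $f_0$ such that $f_0(\varepsilon)=1$ and such that every word in the support of $f_0$ is neutral.
\end{lemma}

\begin{proof}
Fix $\Gamma,\Gamma'\in\T$ and vertices $v_1$ of $\Gamma$ and $v_1'$ of $\Gamma'$. Let $C$ be the set of vertices joined to $(v_1,v_1')$ by a walk in $\Gamma\times\Gamma'$, and let $1_C$ be its indicator function. We construct a subword polynomial $f$ such that
\begin{equation}\label{eq:junction}
y\in\Gamma(v_1,v_2)\text{ and }z\in\Gamma'(v_2',v_1')\ \Longrightarrow\ f(yz)=1_C(v_2,v_2').
\end{equation}
In particular $f(\varepsilon)=1$. The product of these polynomials, over all choices of $\Gamma,\Gamma',v_1,v_1'$, is then as required.

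Take from Lemma~\ref{lem:indicator} the polynomials $\alpha_v$ for $\Gamma$ and $v_1$, and the polynomials $\beta_{v'}$ for $\Gamma'$ and $v_1'$. For words $p,s$, let
\[
\chi(p,s)=\sum_{(v,v')\in C}\alpha_v(p)\beta_{v'}(s).
\]
Thus $\chi(p,s)=1_C(t,t')$ whenever $p\in\Gamma(v_1,t)$ and $s\in\Gamma'(t',v_1')$. For a letter $a$, let
\[
d_a(p,s)=\chi(pa,s)-\chi(p,as).
\]
Let $X_a$ be the set of words $p$ such that $pa$ labels a path of $\Gamma$ starting in $v_1$. Let $Y_a$ be the set of words $s$ such that $as$ labels a path of $\Gamma'$ ending in $v_1'$. For $p\in X_a$ and $s\in Y_a$, the two terms of $d_a(p,s)$ are the values of $1_C$ at the two ends of an edge of $\Gamma\times\Gamma'$. Hence $d_a$ vanishes on $X_a\times Y_a$.

By Lemma~\ref{lem:closure}, we can write $d_a(p,s)=\sum_{j\leq n}\varphi_j(p)\psi_j(s)$, where the $\varphi_j$ and $\psi_j$ are subword polynomials. After a change of basis, we may assume that the restrictions of $\varphi_1,\dots,\varphi_\ell$ to $X_a$ are linearly independent, and that the other $\varphi_j$ vanish on $X_a$. Since $d_a$ vanishes on $X_a\times Y_a$, the polynomials $\psi_1,\dots,\psi_\ell$ vanish on $Y_a$. So $e_a(p,s)=\sum_{j\leq\ell}\varphi_j(p)\psi_j(s)$ satisfies
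\[
e_a(p,s)=d_a(p,s)\ \text{ if }p\in X_a,\qquad e_a(p,s)=0\ \text{ if }s\in Y_a.
\]

Now define the subword polynomial
\[
f(x)=\chi(\varepsilon,x)+\sum_{a\in A}\ \sum_{x=pas}e_a(p,s).
\]
Let $x=yz$ be as in~\eqref{eq:junction}. At a position of $z$ we have $s\in Y_a$, so the corresponding term is zero. At a position of $y$ we have $p\in X_a$, so the corresponding term is $d_a(p,s)$. The latter terms telescope to $\chi(y,z)-\chi(\varepsilon,x)$. Therefore $f(x)=\chi(y,z)=1_C(v_2,v_2')$.
\end{proof}

Write $x\preceq x'$ if $x'$ is obtained from $x$ by a finite sequence of insertions of neutral words.

\begin{lemma}\label{lem:wqo}
The relation $\preceq$ is a well-quasi-order. Every language that is upward closed for $\preceq$ is regular, and is the support of a subword polynomial.
\end{lemma}

\begin{proof}
Let $k$ bound the degree of $f_0$, and let $m\geq1$ be such that $mf_0$ has integer coefficients. Reducing $\mu_k$ modulo $m+1$ gives a morphism $\eta$ from $A^*$ to a finite group. Let $U=\eta^{-1}(1)$, and let $U'$ be the support of $f_0$. For $x\in U$, we have $mf_0(x)\equiv m\not\equiv0\pmod{m+1}$. Hence $U\subseteq U'$, and all words of $U'$ are neutral.

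For $x=a_1\cdots a_n$ and a language $X$, let $X[x]=Xa_1X\cdots a_nX$. The relation $x'\in U[x]$ is a quasi-order contained in $\preceq$. It is a well-quasi-order, by the following classical argument (see, e.g.,~\cite{Zet}). Annotate each letter of a word with the image under $\eta$ of the preceding prefix. If $\eta(x)=\eta(x')$ and the annotated word $x$ is a scattered subword of the annotated word $x'$, then all gaps are mapped to $1$, so $x'\in U[x]$. By Higman's lemma~\cite{Hig}, every infinite sequence contains two such words in this order. In particular, $\preceq$ is a well-quasi-order.

Let $Z$ be upward closed for $\preceq$. By the above, there is a finite set $B\subseteq Z$ such that
\[
Z\subseteq\bigcup_{x\in B}U[x]\subseteq\bigcup_{x\in B}U'[x]\subseteq Z.
\]
The first union is regular. If $f$ and $g$ take nonnegative values and have supports $X$ and $Y$, then $f+g$ has support $X\cup Y$, and $x\mapsto\sum_{x=pas}f(p)g(s)$ has support $XaY$. Starting from $f_0^2$, this shows that the second union is the support of a subword polynomial.
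\end{proof}

The following dichotomy is due to~\cite{CMM}. We include the short proof, since it produces the separator.

\begin{lemma}\label{lem:chain}
Either $L_1$ and $L_2$ are separated by an effectively regular SC-language, or there is an infinite chain $x_1\preceq x_2\preceq\cdots$ with $x_j\in L_1$ for odd $j$ and $x_j\in L_2$ for even $j$.
\end{lemma}

\begin{proof}
Let $\down$ denote the downward closure for $\preceq$. Let $Z_0=A^*$ and
\[
Z_{j+1}=\down(L_1\cap Z_j)\cap\down(L_2\cap Z_j).
\]
This decreasing sequence of downward closed sets stabilizes at some set $Z$, by Lemma~\ref{lem:wqo}. If $Z\neq\varnothing$, every word of $Z$ lies below a word of $L_1\cap Z$ and below a word of $L_2\cap Z$, which yields the chain.

If $Z=\varnothing$, consider the finite union $S=\bigcup_j\bigl(Z_j\setminus\down(L_2\cap Z_j)\bigr)$. It does not meet $L_2$. A word of $L_1$ belongs to the $j$-th term, where $j$ is the last index such that $Z_j$ contains this word. So $S$ is a separator, and it is a regular SC-language by Lemma~\ref{lem:wqo}. Finally, the downward closure of a regular language is computable: in an NFA for it, repeatedly add an $\varepsilon$-transition between any two states joined by a path with a neutral label. Hence $S$ is computable.
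\end{proof}

To analyze such a chain, we need to know the effect of removing neutral words.

\begin{lemma}\label{lem:delete}
Let $\Gamma,\Gamma'\in\T$. Let $y'z'$ be obtained from $yz$ by insertions of neutral words, where $y$ consists of those letters of $yz$ that end up in $y'$. If $y'\in\Gamma(w,v)$ and $z'\in\Gamma'(v',w')$, then $y\in\Gamma(w,t)$ and $z\in\Gamma'(t',w')$ for some $(t,t')$ joined to $(v,v')$ by a walk in $\Gamma\times\Gamma'$.

In particular, each language $\Gamma(w,v)$ is downward closed for $\preceq$.
\end{lemma}

\begin{proof}
It suffices to treat a single insertion, of a neutral word $u$. By neutrality, applied with the trivial graph as one of the two graphs, every path labeled $u$ in a graph of $\T$ is closed. So if $u$ lies inside $y'$ or inside $z'$, we can take $(t,t')=(v,v')$. Otherwise, $u$ is the product of a suffix of $y'$, read in $\Gamma$ from some vertex $t$ to $v$, and of a prefix of $z'$, read in $\Gamma'$ from $v'$ to some vertex $t'$. Then $(t,t')$ is joined to $(v,v')$ by neutrality. The last assertion is the case where $\Gamma'$ is trivial.
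\end{proof}

Together with Lemma~\ref{lem:chain}, the next lemma completes the proof of Proposition~\ref{prop:criterion}.

\begin{lemma}\label{lem:onlyif}
If there is an infinite chain as in Lemma~\ref{lem:chain}, then there is a common pattern.
\end{lemma}

\begin{proof}
For each $j$, fix insertions leading from $x_j$ to $x_{j+1}$. This identifies the positions of $x_j$ with some positions of $x_{j+1}$, so that all positions together form a countable linear order. Place one \emph{mark} just before and one just after each position, and add a least mark $\vdash$ and a greatest mark $\dashv$. The marks of $x_j$ are $\vdash$, $\dashv$ and the marks of its positions. For two marks $m\leq m'$ of $x_j$, let $x_j[m,m']$ be the factor between them. If $j\leq j'$, then $x_j[m,m']\preceq x_{j'}[m,m']$ by the induced insertions.

Fix an accepting run on each $x_j$, in $\A_1$ for odd $j$ and in $\A_2$ for even $j$. It assigns a state to each mark of $x_j$. By diagonal extraction, there are infinite sets $J_1$ of odd indices and $J_2$ of even indices such that the state of each mark is eventually constant along $J_1$, and eventually constant along $J_2$. These two states form \emph{the pair of the mark}. The pair of $\vdash$ is initial and the pair of $\dashv$ is final.

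\begin{myclaim}\label{claim:loop}
If two marks $m\leq m'$ have the same pair $q$, then $x_j[m,m']$ belongs to $\Gamma_q(w_q,w_q)$ whenever it is defined.
\end{myclaim}

We show by induction on $t$ that all these factors label closed paths at the base vertex of the graph $\Gamma^t$ built for $q$. This is clear for $t=0$. Suppose that $\Gamma^{t+1}$ is built from $\Sc_i(\Gamma^t)$. For large $j\in J_i$, the word $x_j[m,m']$ labels a closed path at $q_i$ in $\A_i$, and one at the base vertex of $\Gamma^t$. So it labels a closed path at the base vertex of $\Sc_i(\Gamma^t)$, and hence one at the base vertex of $\Gamma^{t+1}$. By Lemma~\ref{lem:delete}, the same holds in $\Gamma^{t+1}$ for all smaller indices, hence for all indices. The claim is proved.

\smallskip
Call a pair \emph{reachable} if a sequence of links leads to it from the pair of $\vdash$. Assume, for a contradiction, that the pair of $\dashv$ is not reachable. Let $M^-$ be the set of marks less than or equal to some mark with a reachable pair, and let $M^+$ be its complement. Then ${\vdash}\in M^-$ and ${\dashv}\in M^+$. There are finitely many pairs. So there is a reachable pair $q$ whose marks are cofinal in $M^-$, and there is a pair $r$ whose marks are coinitial in $M^+$. The pair $r$ is not reachable. We get a contradiction by finding a link from $q$ to $r$. There are two cases.

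\begin{enumerate}
\item Some position has one mark in $M^-$ and the other in $M^+$. These marks are the greatest element of $M^-$ and the least element of $M^+$, so their pairs are $q$ and $r$. The letter at this position gives a link (L1).

\item Each position lies on one side. Choose $m\in M^-$ with pair $q$ and $m'\in M^+$ with pair $r$. Write $x_j[m,m']=y_jz_j$, where $y_j$ consists of the positions on the side of $M^-$.

Let $m_0$ be the greatest mark of $x_j$ in $M^-$, so that $y_j=x_j[m,m_0]$. Choose $m_1\geq m_0$ in $M^-$ with pair $q$, and $j'\geq j$ such that $m_1$ is a mark of $x_{j'}$. By Claim~\ref{claim:loop}, $x_{j'}[m,m_1]$ labels a path of $\Gamma_q$ starting in $w_q$. The same is true of its prefix $x_{j'}[m,m_0]$, and hence of $y_j$ by Lemma~\ref{lem:delete}. Symmetrically, $z_j$ labels a path of $\Gamma_r$ ending in $w_r$.

Now take $j_1\in J_1$ and $j_2\in J_2$ so large that the states of $m$ and $m'$ have stabilized. Then $y_{j_i}z_{j_i}\in\A_i(q_i,r_i)$ for $i=1,2$. Lemma~\ref{lem:delete}, applied to these two words, provides the walk in $\Gamma_q\times\Gamma_r$ required for a link (L2).\qedhere
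\end{enumerate}
\end{proof}

\begin{myremark}\label{rem:ineq}
The equivalence of equations and inequalities in Theorem~\ref{thm:def} does not extend to separation. The languages $\{aab,aaab\}^+$ and $\{abb,abbb\}^+$ are separated by $\binom xa>\binom xb$. However, by Lemma~\ref{lem:dense}, the image of each of them spans $R_k$ for every $k$, so they are not SC-separable by the proof of Lemma~\ref{lem:if}. We leave open whether separability by inequalities, or by unions of $\equiv_k$-classes for some $k$, is decidable.
\end{myremark}

\appendix

\section{Connection with nilpotent groups: proof of Theorem~\ref{thm:def}}

\subsection{Background}
The group $\mu_k(F)$ is nilpotent, and two words satisfy $x\equiv_ky$ exactly when they have the same image in it. We use two classical facts on a finitely generated nilpotent group $N$.
\begin{enumerate}[label=(N\arabic*)]
\item A subgroup of $N$ whose image in $N^{\mathrm{ab}}$ has finite index has finite index in $N$, see~\cite[Ch.~1]{Seg}.
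\item The subgroup generated by a submonoid $P$ of $N$ is $P^{-1}P=PP^{-1}$. This follows from the semigroup laws satisfied by nilpotent groups~\cite{NT}.
\end{enumerate}

\subsection{Definability by subword counts}
It is clear that (1) implies (2), and (1) implies (3) by Remark~\ref{rem:aperiodic}. Assume that (1) fails. We show that both (2) and (3) fail.

Let $\A_1$ be the minimal complete DFA of $L$, and let $\A_2$ be the same automaton with final and nonfinal states exchanged. We write $p\cdot x$ for the state reached from $p$ by reading $x$. By Proposition~\ref{prop:criterion}, there is a common pattern. We distinguish two cases.

\subsubsection*{Case 1}
Suppose that there are a pair $q$, an index $i$ and a word $y\in\Gamma_q(w_q,w_q)$ such that $q_i\cdot y\neq q_i$. Let $p=q_i$ and $K=K_i(q)$, and let $s$ lead from the initial state to $p$. Recall that every word of $K$ fixes $p$.

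\smallskip
\emph{Condition (3) fails.} Suppose that $L$ is star-free, and fix $k$. By aperiodicity, $p\cdot y^n\neq p$ for all $n\geq1$. By density and (N1), the subgroup generated by $\mu_k(K)$ has finite index in $\mu_k(H_q)$. So it contains $\mu_k(y^n)$ for some $n\geq1$. By (N2), there are $\kappa,\kappa'\in K$ with $\kappa y^n\equiv_k\kappa'$. Choose a word $t$ accepted from exactly one of $p$ and $p\cdot y^n$. Then $s\kappa y^nt\equiv_k s\kappa't$, and exactly one of these words is in $L$.

\smallskip
\emph{Condition (2) fails.} Choose $t$ accepted from exactly one of $p$ and $p\cdot y$. For each $\kappa\in K$, exactly one of $s\kappa t$ and $s\kappa yt$ is in $L$. Given finitely many subword polynomials $f_j$, we find $\kappa\in K$ such that each $f_j$ has the same sign on these two words.

Let $G$ be the fundamental group of $\Gamma_q$, and let $I\subseteq\Q G$ be as in the proof of Lemma~\ref{lem:dense}. We identify $y$ and the words of $K$ with the closed paths that they label at $w_q$. Let $\varphi_j$ be the linear form on $\Q G$ that maps an element of $G$ with label $\gamma$ to $f_j(s\gamma t)$. It vanishes on some power of $I$. We may discard the indices for which $\varphi_j=0$. Let $d_j$ be the largest integer such that $\varphi_j(I^{d_j})\neq0$. By~\eqref{eq:aug}, $\varphi_j$ is nonzero on some product of $d_j$ factors $\kappa-1$, with $\kappa\in K$. Concatenate these lists of elements of $K$, for all $j$, into one list $\kappa_1,\dots,\kappa_\ell$. For $\vec n\in\mathbb N^\ell$, let
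\[
P_j(\vec n)=\varphi_j(\kappa_1^{n_1}\cdots\kappa_\ell^{n_\ell}),\qquad
P'_j(\vec n)=\varphi_j(\kappa_1^{n_1}\cdots\kappa_\ell^{n_\ell}y).
\]
Expanding $\kappa^n=\sum_e\binom ne(\kappa-1)^e$ shows that $P_j$ is a polynomial of total degree exactly $d_j$. Since $y-1\in I$, the same expansion shows that $P_j'-P_j$ is a polynomial of degree less than $d_j$, and is zero if $d_j=0$. Choose $\vec n$ with positive entries at which none of the leading forms of the $P_j$ vanishes. At a large enough multiple of $\vec n$, each $P_j$ has the same sign as $P'_j$. This gives the required word $\kappa$.

\subsubsection*{Case 2}
Otherwise, for every pair $q$, all words of the monoid $\Gamma_q(w_q,w_q)$ fix both $q_1$ and $q_2$. The common pattern starts with a pair of equal states and ends with a pair of distinct states. So it contains a link from a pair $q=(p,p)$ to a pair $r$ with $r_1\neq r_2$. By Lemma~\ref{lem:coset}, there are words $x_1,x_2$ with $p\cdot x_i=r_i$ and $x_1=hx_2h'$, where $h\in H_q$ and $h'\in H_r$.

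Fix $k$. The groups $H_q$ and $H_r$ are generated by $\Gamma_q(w_q,w_q)$ and $\Gamma_r(w_r,w_r)$. By (N2), there are $\kappa_1,\kappa_2$ in the first of these monoids and $\kappa'_1,\kappa'_2$ in the second one such that $\mu_k(\kappa_1h)=\mu_k(\kappa_2)$ and $\mu_k(h'\kappa_1')=\mu_k(\kappa_2')$. Hence
\[
\kappa_1x_1\kappa_1'\equiv_k\kappa_2x_2\kappa_2' .
\]
These two words lead from $p$ to the distinct states $r_1$ and $r_2$. By minimality, adding a common prefix and a common suffix yields two $\equiv_k$-equivalent words, exactly one of which is in $L$. So $L$ is not a union of $\equiv_k$-classes for any $k$, and both (2) and (3) fail.\qed

\begin{thebibliography}{99}

\bibitem{Alm} J.~Almeida, Some algorithmic problems for pseudovarieties, \emph{Publ. Math. Debrecen} 54 (1999), 531--552.

\bibitem{CMM} W.~Czerwi\'nski, W.~Martens and T.~Masopust, Efficient separability of regular languages by subsequences and suffixes, arXiv:1303.0966.

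\bibitem{CMvRZZ} W.~Czerwi\'nski, W.~Martens, L.~van Rooijen, M.~Zeitoun and G.~Zetzsche, A characterization for decidable separability by piecewise testable languages, arXiv:1410.1042.

\bibitem{DD} \emph{Every level of the dot-depth hierarchy is decidable}, arXiv:2612.46894.

\bibitem{Hig} G.~Higman, Ordering by divisibility in abstract algebras, \emph{Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem{Lot} M.~Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.

\bibitem{MSW} S.~Margolis, M.~Sapir and P.~Weil, Closed subgroups in pro-$\mathbf V$ topologies and the extension problem for inverse automata, \emph{Internat. J. Algebra Comput.} 11 (2001), 405--445.

\bibitem{MSY} A.~Mateescu, A.~Salomaa and S.~Yu, Subword histories and Parikh matrices, \emph{J. Comput. System Sci.} 68 (2004), 1--21.

\bibitem{Mat} Yu.~Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

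\bibitem{NT} B.~H.~Neumann and T.~Taylor, Subsemigroups of nilpotent groups, \emph{Proc. Roy. Soc. Ser. A} 274 (1963), 1--4.

\bibitem{PvRZ} T.~Place, L.~van Rooijen and M.~Zeitoun, Separating regular languages by piecewise testable and unambiguous languages, arXiv:1304.6734.

\bibitem{PZ} T.~Place and M.~Zeitoun, A generic polynomial time approach to separation by first-order logic without quantifier alternation, arXiv:2210.00946.

\bibitem{RS} M.~Rigo and P.~Salimov, Another generalization of abelian equivalence: binomial complexity of infinite words, \emph{Theoret. Comput. Sci.} 601 (2015), 47--57.

\bibitem{vRZ} L.~van Rooijen and M.~Zeitoun, The separation problem for regular languages by piecewise testable languages, arXiv preprint, March 2013.

\bibitem{SY} A.~Salomaa and S.~Yu, Subword conditions and subword histories, \emph{Inform. and Comput.} 204 (2006), 1741--1755.

\bibitem{Sch} M.-P.~Sch\"utzenberger, On finite monoids having only trivial subgroups, \emph{Information and Control} 8 (1965), 190--194.

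\bibitem{Seg} D.~Segal, \emph{Polycyclic Groups}, Cambridge University Press, 1983.

\bibitem{Simon} I.~Simon, Piecewise testable events, in \emph{Automata Theory and Formal Languages}, LNCS 33, Springer, 1975, 214--222.

\bibitem{Yang} A.~Yang, B.~Veseli, C.~Barloy, M.~Cadilhac, A.~Krebs, C.~Paperman, H.~Straubing and M.~Hahn, Algebraic decomposition theory for transformer length generalization, arXiv:2608.13433.

\bibitem{Zet} G.~Zetzsche, PTL-separability and closures for WQOs on words, arXiv:1802.07397.

\end{thebibliography}

\end{document}
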